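\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Generalized isoperimetric clusters via ultralimits]{Generalized isoperimetric clusters in homogeneous spaces via ultralimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Novaga, Paolini, Stepanov and Tortorelli on the existence of perimeter minimizing generalized clusters, with finitely or countably many chambers of given masses, in a metric measure space homogeneous under a discrete group. The pages of the minimizer are the limits of translates of a minimizing sequence along one ultrafilter. They are defined all at once, before any estimate is made, so that nothing has to be ordered, extracted or glued. Neither a fundamental domain nor a subadditive isoperimetric function is needed. We also treat infinite total mass, for which existence holds for the usual perimeters but can fail for an abstract one.
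\end{abstract}

\maketitle

\section{Introduction}

Let $N\in\N\cup\{\infty\}$. An \emph{$N$-cluster} in $\R^n$ is a family $\vec E=(E_j)_{j=1}^N$ of Borel sets, its chambers, which overlap only in null sets. The isoperimetric problem for clusters asks to minimize
\begin{equation}\label{eq:per}
P(\vec E):=\frac12 P\Big(\bigcup_j E_j\Big)+\frac12\sum_j P(E_j)
\end{equation}
when the volume of each chamber is prescribed. For finite $N$ it has a solution by the work of Almgren~\cite{Alm}, see also~\cite{Mag}.

The obstacle to the direct method is that a minimizing sequence can split into parts which drift away from each other. In the spirit of the concentration compactness principle~\cite{Lio}, one may accept the splitting and look for a generalized minimizer, whose parts lie in separate spaces. Results of this kind for sets and finite clusters under curvature bounds can be found in~\cite{Nar,Res,ANP}. Novaga, Paolini, Stepanov and Tortorelli~\cite[Theorem~5.3]{NPST} obtained one for finite and infinite clusters in a metric measure space $X$ homogeneous under a discrete group $G$, assuming of the perimeter only a few axioms and a local isoperimetric inequality. Their generalized clusters are ``albums'' of countably many copies of $X$, the pages, with a cluster on each.

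The proof in~\cite{NPST} tiles the space by copies of a fundamental domain, orders the tiles by the mass near them, and extracts a limit in each tile. An equisummability lemma shows that these limits carry all the mass. The tiles are then grouped, a second family of limits is extracted, and the masses of the two families are compared. The result is transferred from sets to clusters and applied to the album, regarded as a new homogeneous metric measure space. This gives an album of albums, which is finally renumbered. The later variants we know, for periodic partitions~\cite[Lemma~3.4]{CN} and for perturbed perimeters in $\R^n$~\cite[Theorem~1.2]{CT}, use the same ordering, extraction and grouping.

Here we do not search for the places where the mass concentrates. We fix an ultrafilter and give the limit album one page for \emph{every} way of moving through the original album, up to a fixed element of $G$. This set of pages does not depend on the minimizing sequence, so it serves all the chambers and their union simultaneously. Two things remain to be checked: the perimeter does not increase, because different pages come from disjoint regions, and no mass is lost, because a bounded number of translates of one open set contain almost all of it. The uncountably many blank pages are then discarded. The tiling, the ordering, the two rounds of extraction, the equisummability lemma and the album of albums all disappear, and with them two hypotheses of~\cite{NPST}: the existence of a fundamental domain with negligible boundary, and the subadditivity of the function in the isoperimetric inequality.

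The estimates behind the two checks are not new. Semicontinuity through disjoint balls is the idea of~\cite[Theorem~3.1]{NPST}. Summing a local inequality over finitely many disjoint families of translates is that of~\cite[Theorem~3.3, Step~1]{NPST}, a form of the classical way to rule out vanishing. We prove both in full. Ultrafilters have also been used for concentration compactness before: Tao~\cite{Tao} derives profile decompositions by nonstandard analysis, and we borrow that point of view. Ultralimits of metric spaces go back to~\cite{DW}, and countable collections of translation orbits are used to compactify a space of measures in~\cite{MV}. Our contribution is the construction of the minimizing album in a single step.

Two conditions are left implicit in the statement of~\cite[Theorem~5.3]{NPST} and used in its proof. Some generalized cluster must have the prescribed masses, which is automatic if the measure has no atoms. Moreover the total mass must be finite, which is automatic if $N<\infty$; it is needed there to apply the compactness theorem for sets to the union of the chambers. We state both in Theorem~\ref{th:main}, because the assertion becomes false if either is omitted. For perimeters obeying a triangle inequality, as in all the examples of~\cite{NPST}, we remove the second condition in Proposition~\ref{prop:infinite}.

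Section~\ref{sec:notation} lists the hypotheses. In Section~\ref{sec:sets} we construct the limit and make the two checks, and in Section~\ref{sec:existence} we deduce the existence theorem. Section~\ref{sec:examples}, which the proof does not use, contains the examples and counterexamples.

\section{Notation and preliminaries}\label{sec:notation}

Throughout, $(X,d)$ is a metric space whose closed balls are compact, $\mu\neq0$ is a Radon measure on $X$, and $G$ is a countable group acting on $X$ by homeomorphisms which preserve $\mu$. Subsets of $X$ are Borel, and balls are open unless stated otherwise. Convergence of sets means convergence of their characteristic functions in the metrizable space $L^1_\loc(\mu)$.

A perimeter assigns a number $P(E,U)\in[0,+\infty]$ to each set $E$ and each open set $U$. We write $P(E):=P(E,X)$ and adopt the axioms of~\cite{NPST}:
\begin{itemize}
\item \emph{semicontinuity}: $E_k\to E$ implies $P(E,U)\le\liminf_k P(E_k,U)$;
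\item \emph{Beppo Levi}: $U_k\nearrow X$ implies $P(E,U_k)\nearrow P(E)$;
\item \emph{monotonicity}: $U\subset U'$ implies $P(E,U)\le P(E,U')$;
\item \emph{superadditivity}: $\sum_i P(E,U_i)\le P(E,\bigcup_i U_i)$ for finitely many disjoint $U_i$;
\item \emph{invariance}: $P(gE,gU)=P(E,U)$ for $g\in G$;
\item \emph{compactness}: if $U$ is precompact and $P(E_k,U)$ is bounded, then a subsequence of $E_k\cap U$ converges in $L^1(\mu)$.
\end{itemize}
By semicontinuity along constant sequences, $P(E,U)$ is unchanged when $E$ is modified on a null set. We further assume that
\begin{itemize}
\item[(i)] for each compact $K\subset X$ only finitely many $h\in G$ satisfy $hK\cap K\ne\emptyset$;
\item[(ii)] $GV=X$ for some precompact open set $V$;
\item[(iii)] for this $V$ there are $\eps>0$ and $f\colon[0,+\infty)\to[0,+\infty)$, with $f(t)/t\to+\infty$ as $t\to0^+$, such that $P(E,V)\ge f(\mu(E\cap V))$ whenever $\mu(E\cap V)\le\eps$.
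\end{itemize}
These conditions are implied by those of~\cite[Theorem~5.3]{NPST}, where in addition $V$ contains a fundamental domain with negligible boundary and $f$ is nondecreasing and subadditive.

Fix a nonprincipal ultrafilter $\omega$ on $\N$, and say that a property holds \emph{for most $k$} if the set of $k$ where it holds belongs to $\omega$. We use only the basic facts. Either a property or its negation holds for most $k$. Finitely many properties which hold for most $k$ hold together for most $k$. Consequently, a sequence which lies in a finite set for most $k$ is constant for most $k$. Each sequence $x_k$ in a compact metrizable space has a unique limit $\lim_\omega x_k$, the point each of whose neighbourhoods contains $x_k$ for most $k$. This limit extends the ordinary one and commutes with continuous maps; in $[0,+\infty]$ it respects finite sums and weak inequalities.

For $C<+\infty$ the class $\{E\colon P(E)\le C\}$ is compact in $L^1_\loc(\mu)$. Indeed it is precompact, by monotonicity and the compactness axiom on a sequence of balls exhausting $X$, and it is closed by semicontinuity. Hence any sequence $E_k$ of bounded perimeter has a limit $E=\lim_\omega E_k$, and for each ball $U$
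\begin{equation}\label{eq:limit}
\mu(E\cap U)=\lim_\omega\mu(E_k\cap U),\qquad P(E,U)\le\lim_\omega P(E_k,U).
\end{equation}
The inequality holds because the sublevel sets of $P(\cdot,U)$ are closed.

\section{Semicontinuity and compactness for sequences of generalized sets}\label{sec:sets}

A \emph{generalized set} is a subset $A$ of the album $X^\infty:=\Z\times X$ whose pages $A^n:=\{x\colon(n,x)\in A\}$ are Borel. Its mass and perimeter are
\[
\mu^\infty(A):=\sum_n\mu(A^n),\qquad P^\infty(A):=\sum_nP(A^n).
\]
We call $\gamma=(n,g)\in\Gamma:=\Z\times G$ a \emph{chart}, and think of it as the map $x\mapsto(n,gx)$ from $X$ onto the $n$-th page. Thus, for $U\subset X$ and $h\in G$,
\[
\gamma U=\{n\}\times gU,\qquad \gamma^{-1}A=g^{-1}A^n,\qquad \gamma h=(n,gh).
\]
Directly from the definitions,
\begin{equation}\label{eq:meet}
\gamma U\cap\gamma'U\ne\emptyset\quad\Longrightarrow\quad\gamma'=\gamma h\ \text{ for some $h\in G$ with $hU\cap U\neq\emptyset$}.
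\end{equation}
If $U$ is open, $S\subset\Gamma$, and the sets $\gamma U$ with $\gamma\in S$ are pairwise disjoint, then
\begin{equation}\label{eq:pack}
\sum_{\gamma\in S}\mu(\gamma^{-1}A\cap U)\le\mu^\infty(A),\qquad
\sum_{\gamma\in S}P(\gamma^{-1}A,U)\le P^\infty(A).
\end{equation}
It is enough to see this for finite $S$, where it follows from invariance, superadditivity and monotonicity on each page.

\begin{definition}[limit pages]
A \emph{frame} is a sequence $p=(p_k)$ of charts. Two frames $p,q$ are \emph{equivalent} if there is an $h\in G$ such that $q_k=p_kh$ for most $k$. Fix a set $I$ containing exactly one frame of each equivalence class. The \emph{limit pages} of a sequence of generalized sets $A_k$ with $\sup_kP^\infty(A_k)<+\infty$ are
\[
A^p:=\lim_\omega p_k^{-1}A_k\subset X,\qquad p\in I.
\]
\end{definition}

These limits exist since $P(p_k^{-1}A_k)\le P^\infty(A_k)$. The set $I$ is infinite, because the constant frames $(n,1)$ are pairwise inequivalent. A sum over $I$ means the supremum of its finite partial sums.

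\subsection{Semicontinuity}

The first check uses that the frames in $I$ are inequivalent.

\begin{proposition}[semicontinuity]\label{prop:lsc}
If $\sup_kP^\infty(A_k)<+\infty$, then
\[
\sum_{p\in I}P(A^p)\le\lim_\omega P^\infty(A_k),\qquad
\sum_{p\in I}\mu(A^p)\le\lim_\omega\mu^\infty(A_k).
\]
\end{proposition}

\begin{proof}
Let $U$ be a ball and let $J\subset I$ be finite. If $p,q\in J$ and $p_kU$ meets $q_kU$ for most $k$, then by~\eqref{eq:meet} and~(i) we have $q_k=p_kh_k$ for most $k$, with $h_k$ in a fixed finite set. So $h_k$ is constant for most $k$, which forces $p=q$. Hence the sets $p_kU$, $p\in J$, are pairwise disjoint for most $k$, and~\eqref{eq:limit} and~\eqref{eq:pack} give
\[
\sum_{p\in J}P(A^p,U)\le\lim_\omega\sum_{p\in J}P(p_k^{-1}A_k,U)\le\lim_\omega P^\infty(A_k).
\]
Let $U\nearrow X$ and take the supremum over $J$. The proof for $\mu$ is the same.
\end{proof}

\subsection{Compactness}

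The second check uses that every frame is equivalent to one in $I$.

\begin{proposition}[no loss of mass]\label{prop:mass}
If $\mu^\infty(A_k)=m<+\infty$ and $P^\infty(A_k)\le C<+\infty$ for all $k$, then $\sum_{p\in I}\mu(A^p)=m$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:lsc} the sum is at most $m$. We bound it from below.

{\sc Step 1: boundedly many translates of $V$ contain almost all the mass.}
Let $\nu:=\#\{h\in G\colon hV\cap V\neq\emptyset\}$, which is finite by~(i). By~\eqref{eq:meet}, each $\gamma V$ meets $\gamma'V$ for at most $\nu-1$ charts $\gamma'\ne\gamma$. We can therefore colour the countably many charts, one after another, with $\nu$ colours so that the sets $\gamma V$ of each colour are pairwise disjoint. Adding~\eqref{eq:pack} over the colours gives
\begin{equation}\label{eq:overlap}
\sum_{\gamma\in\Gamma}\mu(\gamma^{-1}A_k\cap V)\le\nu m,\qquad
\sum_{\gamma\in\Gamma}P(\gamma^{-1}A_k,V)\le\nu C.
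\end{equation}
Given $\eta>0$, choose $\delta\in(0,\eps]$ with $t\le\eta f(t)$ on $[0,\delta]$. For each $k$, at most $\nu m/\delta$ charts satisfy $\mu(\gamma^{-1}A_k\cap V)>\delta$. Include them in a list $q_k^1,\dots,q_k^M$ whose length $M$ does not depend on $k$. By~(iii), every chart outside the list satisfies $\mu(\gamma^{-1}A_k\cap V)\le\eta P(\gamma^{-1}A_k,V)$. The sets $\gamma V$ cover $X^\infty$ by~(ii), so~\eqref{eq:overlap} yields
\begin{equation}\label{eq:tight}
\mu^\infty\Big(A_k\setminus\bigcup_{l=1}^Mq_k^lV\Big)\le\eta\nu C.
\end{equation}

{\sc Step 2: these translates are seen by the limit pages.}
Each sequence $(q^l_k)_k$ is a frame, so there are $p^l\in I$ and $h_l\in G$ with $q_k^l=p_k^lh_l$ for most $k$. Let $J:=\{p^1,\dots,p^M\}$, and let $U$ be a ball containing $h_1V,\dots,h_MV$. Then $\bigcup_lq_k^lV\subset\bigcup_{p\in J}p_kU$ for most $k$. By~\eqref{eq:tight} and~\eqref{eq:limit},
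\[
m-\eta\nu C\le\lim_\omega\sum_{p\in J}\mu(p_k^{-1}A_k\cap U)=\sum_{p\in J}\mu(A^p\cap U)\le\sum_{p\in I}\mu(A^p).
\]
It remains to let $\eta\to0$.
\end{proof}

\section{Existence of generalized isoperimetric clusters}\label{sec:existence}

\begin{definition}[generalized isoperimetric clusters]
Let $N\in\N\cup\{\infty\}$. A \emph{generalized $N$-cluster} is a family $\vec E=(E_j)_{j=1}^N$ of generalized sets with $\mu^\infty(E_i\cap E_j)=0$ for $i\ne j$. Its masses and its perimeter are
\[
\vec m^\infty(\vec E):=\big(\mu^\infty(E_j)\big)_{j=1}^N,\qquad
P^\infty(\vec E):=\frac12P^\infty\Big(\bigcup_jE_j\Big)+\frac12\sum_jP^\infty(E_j).
\]
It is \emph{minimal} if no generalized $N$-cluster with the same masses has smaller perimeter.
\end{definition}

Thus $P^\infty(\vec E)$ is the sum of~\eqref{eq:per} over the pages, as in~\cite[Definition~5.1]{NPST}. Call $\vec m\in[0,+\infty)^N$ \emph{admissible} if some generalized $N$-cluster has masses $\vec m$. If $\mu$ has no atoms, every $\vec m$ is admissible. Indeed $\mu$ then takes all values in some interval $[0,c]$ with $c>0$, so each $m_j$ is a finite sum of measures of sets, and we may give each of these sets a page of its own.

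\begin{theorem}[existence of generalized minimal clusters]\label{th:main}
Under the assumptions of Section~\ref{sec:notation}, let $N\in\N\cup\{\infty\}$ and let $\vec m\in[0,+\infty)^N$ be admissible, with $\sum_jm_j<+\infty$. Then some minimal generalized $N$-cluster has masses $\vec m$.
\end{theorem}

\begin{proof}
If all generalized $N$-clusters with masses $\vec m$ have infinite perimeter, each of them is minimal. Otherwise take a minimizing sequence $\vec E_k=(E_{k,j})_{j=1}^N$ with $P^\infty(\vec E_k)\le C<+\infty$, and put $F_k:=\bigcup_jE_{k,j}$. The generalized sets $E_{k,j}$ and $F_k$ have perimeter at most $2C$, so their limit pages $E_j^p$ and $F^p$ are defined for all $p\in I$.

{\sc Step 1: masses.}
By Proposition~\ref{prop:mass}, $\sum_{p\in I}\mu(E_j^p)=m_j$ for each $j$. In particular there is a countably infinite set $I_0\subset I$ such that all $E_j^p$ with $p\notin I_0$ are null. Identify $I_0$ with $\Z$, and let $E_j$ be the generalized set with pages $E_j^p$, $p\in I_0$. Disjointness up to null sets is preserved by limits in $L^1_\loc(\mu)$. Hence $\vec E:=(E_j)_{j=1}^N$ is a generalized $N$-cluster with masses $\vec m$.

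{\sc Step 2: perimeter.}
For finite $l\le N$, the symmetric difference of $p_k^{-1}F_k$ and $\bigcup_{j\le l}p_k^{-1}E_{k,j}$ has measure at most $\sum_{j>l}m_j$. The same bound then holds for the limits $F^p$ and $\bigcup_{j\le l}E_j^p$. Taking $l=N$, or $l\to\infty$ if $N=\infty$, we find that $F^p=\bigcup_jE_j^p$ up to a null set. Therefore
\begin{align*}
2P^\infty(\vec E)&\le\sum_{p\in I}P(F^p)+\sum_j\sum_{p\in I}P(E_j^p)\\
&\le\lim_\omega P^\infty(F_k)+\sum_j\lim_\omega P^\infty(E_{k,j})
&&\text{[by Proposition~\ref{prop:lsc}]}\\
&\le2\lim_\omega P^\infty(\vec E_k)
&&\text{[true for each finite sum in $j$]}.
\end{align*}
Since $\vec E_k$ is a minimizing sequence, $\vec E$ is minimal.
\end{proof}

\begin{remark}
Countably many $\omega$-limits in metric spaces are ordinary limits along a common subsequence: as its $r$-th index take one, larger than the previous indices, at which the first $r$ sequences are within $1/r$ of their limits. So along a subsequence $p_k^{-1}E_{k,j}\to E_j^p$ for all $p\in I_0$ and all $j$, which is the usual sequential description of the minimizer.
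\end{remark}

We add a complement on infinite total mass. It rests on the truncation inequality found, for the Euclidean perimeter, in~\cite[Proposition~2.4]{NPST2}. The tail estimate in Step~2 above also appears in that paper.

\begin{proposition}[infinite total mass]\label{prop:infinite}
The condition $\sum_jm_j<+\infty$ can be omitted from Theorem~\ref{th:main} if
\begin{equation}\label{eq:triangle}
P(A\setminus B)\le P(A)+P(B)\qquad\text{whenever }B\subset A\subset X.
\end{equation}
\end{proposition}

\begin{proof}
Let $N=\infty$, and write $T_l\vec D:=(D_1,\dots,D_l)$ for a generalized cluster $\vec D$. On the $n$-th page, remove $D^n_{l+1},\dots,D^n_r$ one at a time from $\bigcup_jD_j^n$, using~\eqref{eq:triangle}, and let $r\to\infty$. By semicontinuity,
\[
P\Big(\bigcup_{j\le l}D_j^n\Big)\le P\Big(\bigcup_jD_j^n\Big)+\sum_{j>l}P(D_j^n),
\]
whence $P^\infty(T_l\vec D)\le P^\infty(\vec D)$. Now construct $\vec E$ as in Step~1 above, which does not use summability. Step~2, applied to $T_l\vec E_k$, gives
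\[
P^\infty(T_l\vec E)\le\lim_\omega P^\infty(T_l\vec E_k)\le\lim_\omega P^\infty(\vec E_k).
\]
Finally $P^\infty(\vec E)\le\liminf_lP^\infty(T_l\vec E)$, by semicontinuity on each page and Fatou's lemma. So $\vec E$ is minimal.
\end{proof}

\section{Basic examples and counterexamples}\label{sec:examples}

\subsection{Geometric perimeters}
The examples of~\cite[Section~6]{NPST}, where the assumptions of Section~\ref{sec:notation} are checked, are finite-dimensional normed spaces, the hyperbolic plane and the Heisenberg groups. In each of them $\mu$ has no atoms. Moreover $P(E)$ is the total variation of a derivative of $\mathbf 1_E$, so~\eqref{eq:triangle} follows from $\mathbf 1_{A\setminus B}=\mathbf 1_A-\mathbf 1_B$. Hence in these spaces a minimal generalized cluster exists for every $\vec m\in[0,+\infty)^N$, summable or not.

In the next two examples $G$ is trivial, $V=X$ is a fundamental domain, $\eps=1/2$ and $f(t)=\sqrt t$. They satisfy all the hypotheses written in~\cite[Theorem~5.3]{NPST}, and show that neither condition on $\vec m$ can be dropped from Theorem~\ref{th:main}.

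\subsection{Measures with atoms}
Let $X$ be a single point of measure $1$ and let $P\equiv0$. No generalized set has mass $1/2$.

\subsection{Infinite total mass}
Let $X=[0,3]$ with the Lebesgue measure. Let $\mathcal F$ be the class of sets which, up to a null set, are empty or are intervals of length at least $1$. It is compact in $L^1(\mu)$. Define a lower semicontinuous function $\psi$ on $\{0\}\cup[1,3]$ by $\psi(s):=0$ for $s\in\{0\}\cup[3/2,2]$ and $\psi(s):=3-s$ otherwise, and put
\[
P(E,U):=\begin{cases}
\psi(\mu(E))&\text{if $E\in\mathcal F$ and $U=X$},\\
0&\text{if $E\in\mathcal F$ and $U\ne X$},\\
+\infty&\text{if $E\notin\mathcal F$}.
\end{cases}
\]
Semicontinuity and compactness follow from the stated properties of $\mathcal F$ and $\psi$. The Beppo Levi axiom holds because open sets increasing to the compact space $X$ eventually equal $X$. The other axioms are immediate, and~(iii) holds because sets with $0<\mu(E)\le1/2$ have infinite perimeter.

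Take $N=\infty$ and $m_j:=2-1/j$. In a generalized cluster with these masses and finite perimeter, each chamber is a single interval on a single page, since $m_j<2$. The page of the first chamber has room for at most one other chamber. If there is none, this page has perimeter $\psi(1)=2$. If the other chamber is the $j$-th, the page has perimeter at least
\[
\frac12\big(\psi(1)+\psi(2-1/j)+\psi(3-1/j)\big)=1+\frac1{2j}.
\]
So every competitor has perimeter greater than $1$. On the other hand, for $j\ge2$ we can put $[0,1]$ and $[1,3-1/j]$ on one page and each remaining chamber alone on a page of its own, which gives total perimeter $1+1/(2j)$. The infimum is therefore $1$, and it is not attained.

\end{document}
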